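\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\rightrightarrows}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\la}{\mathcal{LA}}
\newcommand{\vb}{\mathcal{VB}}
\newcommand{\Sec}{\mathrm{Sec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of Morita invariance for the Lie 2-algebra of sections of an $\la$-groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
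\maketitle

\begin{abstract}
In this note we give a short proof of the theorem of Ortiz and Waldron that the multiplicative sections of an $\la$-groupoid form a strict Lie 2-algebra, and that this Lie 2-algebra is Morita invariant. The Lie 2-algebra axioms all follow from the fact that one equation between sections is preserved by brackets. Morita invariance is reduced to restriction to an open set meeting every orbit, which is handled by one partition of unity. We use no splittings, duals, groupoid cohomology or projectable sections.
\end{abstract}

\tableofcontents

\section{Introduction}

Groupoid objects in the category of Lie algebroids were introduced by Mackenzie \cite{mack} under the name of $\la$-groupoids. The basic example is the tangent groupoid of a Lie groupoid. Its multiplicative sections, the multiplicative vector fields of \cite{MX}, are the objects of a category which Hepworth \cite{hepworth} conjectured to be a Lie 2-algebra. The conjecture was proved by Berwick-Evans and Lerman \cite{BEL} and, independently, by Ortiz and Waldron \cite{OW}, who treated arbitrary $\la$-groupoids. The main theorem of \cite{OW} has two parts. First, the category of multiplicative sections of an $\la$-groupoid is a strict Lie 2-algebra, given by an explicit crossed module. Second, Morita equivalent $\la$-groupoids yield Lie 2-algebras which are isomorphic in the derived category. Our goal is to prove both parts directly from the definitions, in the same generality.

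In \cite{OW} the category is computed by splitting the $\la$-groupoid into a representation up to homotopy, and the crossed module axioms are checked one at a time with the help of a lemma of Mackenzie on star sections. For Morita invariance, multiplicative sections are identified with linear cocycles on the dual $\vb$-groupoid, so that the invariance theorem of del Hoyo and Ortiz \cite{dHO} for $\vb$-groupoid cohomology applies. This step loses the brackets. They are recovered by making the Morita maps surjective, using weak fibre products, and then comparing with a subcomplex of projectable sections.

We proceed differently. Consider the equation $X(g)Y(h)=Z(gh)$ for three sections of the $\la$-groupoid. Its solutions are closed under brackets, because multiplication is a Lie algebroid morphism. The objects, the morphisms and the composition law of the category are all described by this equation, which gives the Lie 2-algebra (Theorem \ref{thm:lie2}). The crossed module of \cite{OW} is then read off, with no axioms left to check (Theorem \ref{thm:crossed}).

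Next, sections cannot in general be pushed forward or pulled back along a Morita map, but they can be restricted to open sets, and restriction preserves brackets. We show in Theorem \ref{thm:restriction} that restriction to an open set meeting every orbit is an equivalence. The domain and codomain of a Morita map are two such restrictions of a single $\la$-groupoid, so Morita invariance follows (Theorem \ref{thm:morita}). These four theorems use no result of \cite{OW} or \cite{dHO}. They rely only on the general facts about Lie algebroids and Lie 2-algebras recalled in Section \ref{sec:prelim}.

After these preliminaries, Section \ref{sec:category} constructs the Lie 2-algebra. Section \ref{sec:morita} proves that it is Morita invariant and records some consequences.

Several of the ideas have precedents. The closest is \cite{BEL}, where Morita invariance for tangent groupoids is reduced to open embeddings by means of a linking groupoid. We take this strategy from there; linking groupoids themselves come from operator algebras, see for instance \cite{Paravicini}. The argument of \cite{BEL} passes through localizations of bicategories and a category of generalized vector fields defined by bibundles. The direct proof of Theorem \ref{thm:restriction} replaces these steps, and applies to any $\la$-groupoid. Our description of morphisms by sections over the manifold of arrows corresponds, for tangent groupoids, to the affine vector fields of \cite{MX}, whose Lie 2-algebra structure was studied by Lang, Liu and Sheng \cite{LLS}.

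Averaging over local sections is also a standard device in this subject. It is used together with a connection and projectable sections by Bonechi, Ciccoli, Laurent-Gengoux and Xu \cite{BCLX}, who treat polyvector fields, and in the explicit formulas of Ye \cite{Ye}. See also Brahic \cite{Brahic} for explicit transfer maps in cohomology. Finally, \'Alvarez and Cueca \cite{AC} extend the theorem of \cite{OW} to quasi $\la$-groupoids by transporting the structure to a pullback $\vb$-groupoid. We do not consider these extensions, nor the bicategorical functoriality proved in \cite{BEL}.

\section{Preliminaries}\label{sec:prelim}

The dimension of a manifold and the rank of a vector bundle may vary from one connected component to another, so that we can form disjoint unions. The manifold of objects of a Lie groupoid is Hausdorff and second countable. A product $gh$ of arrows is defined when $s(g)=t(h)$.

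\subsection{Lie 2-algebras and crossed modules}\label{subsec:lie2}

We refer to \cite{BC} for this material. A (strict) \textbf{Lie 2-algebra} is a category $\mathfrak g_1\rr\mathfrak g_0$ whose objects and arrows form Lie algebras and whose structure maps are Lie algebra morphisms. A morphism of Lie 2-algebras is a functor which is a Lie algebra morphism on objects and on arrows. It is an \textbf{equivalence} if it is fully faithful and essentially surjective.

The \textbf{crossed module} of $\mathfrak g_1\rr\mathfrak g_0$ is the morphism $t:\ker(s)\to\mathfrak g_0$, together with the action of $X\in\mathfrak g_0$ on $\ker(s)$ by $[1_X,\cdot\,]$. This construction is an equivalence between the categories of Lie 2-algebras and of crossed modules of Lie algebras. The arrows from $X$ to $Y$ are the elements $u+1_X$ with $u\in\ker(s)$ and $t(u)=Y-X$, and composition adds the components $u$. Hence a morphism is an equivalence exactly when it is a \textbf{quasi-isomorphism}, i.e.\ when it induces isomorphisms on the kernel $H^0$ and on the cokernel $H^1$ of $t:\ker(s)\to\mathfrak g_0$. Inverting these morphisms gives the \textbf{derived category}.

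\subsection{Lie algebroids}

Let $\psi:A\to B$ be a vector bundle morphism covering $f$. Sections $a$ of $A$ and $b$ of $B$ are \textbf{$\psi$-related} if $\psi\circ a=b\circ f$. At a zero vector $0_x$ the differential of $\psi$ is $d_xf\oplus\psi_x$. Thus if $\psi$ is a submersion, then $f$ is a submersion and $\psi$ is fibrewise surjective.

We use the following standard facts, see \cite{HM} and \cite[Appendix]{BCdH}.
\begin{itemize}
\item[(L1)] If $\psi$ is a Lie algebroid morphism and $a,a'$ are $\psi$-related to $b,b'$ respectively, then $[a,a']$ is $\psi$-related to $[b,b']$. A Lie algebroid morphism which is a diffeomorphism is an isomorphism.
\item[(L2)] The product $A_1\times A_2$ of Lie algebroids is a Lie algebroid in which $[a_1\times a_2,a_1'\times a_2']=[a_1,a_1']\times[a_2,a_2']$. Given Lie algebroid morphisms $A_1\to B\leftarrow A_2$, one of which is a submersion, $A_1\times_BA_2$ is a Lie subalgebroid of $A_1\times A_2$ over the fibre product of the bases, and it is a fibre product in the category of Lie algebroids.
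\end{itemize}

\subsection{\texorpdfstring{$\la$}{LA}-groupoids}

An \textbf{$\la$-groupoid} over a Lie groupoid $\G\rr M$ is a Lie groupoid $\V\rr E$ in which $\V\to\G$ and $E\to M$ are Lie algebroids, and whose structure maps $\tilde s,\tilde t,\tilde m,\tilde 1,\tilde i$ are Lie algebroid morphisms covering those of $\G$. The domain $\V^{(2)}=\V\times_E\V$ of $\tilde m$ is a Lie algebroid by (L2). In particular multiplication is linear:
\begin{equation}\label{eq:linear}
\Big(\sum_i\lambda_iv_i\Big)\Big(\sum_i\lambda_iw_i\Big)=\sum_i\lambda_i\,(v_iw_i)
\end{equation}
for finitely many scalars $\lambda_i$ and composable pairs $(v_i,w_i)\in\V_g\times\V_h$.

The \textbf{core} of $\V$ is the vector bundle $C\to M$ with fibres $C_x=\ker(\tilde s)\cap\V_{1_x}$. A section $c\in\Gamma(C)$ determines two sections of $\V$,
\[
c^r(g)=c(t(g))\,0_g,\qquad c^l(g)=-\,0_g\,c(s(g))^{-1},
\]
and the bracket on $\Gamma(C)$ is defined by $[c_1,c_2]^r=[c_1^r,c_2^r]$.

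\section{The Lie 2-algebra of multiplicative sections}\label{sec:category}

Throughout this section $\V\rr E$ is an $\la$-groupoid over $\G\rr M$, with core $C$.

\subsection{Multiplicative sections}

\begin{definition}[\cite{hepworth,OW}]
A section $V\in\Gamma(\V)$ is \textbf{multiplicative} if $V:\G\to\V$ is a functor, covering some $e\in\Gamma(E)$. We write $\Gamma_{mult}(\V)$ for the set of such sections. They are the objects of the \textbf{category of multiplicative sections} $\Sec(\G,\V)$, whose morphisms $\tau:V\Rightarrow V'$ are the smooth natural transformations projecting to the identity of $\mathrm{id}_\G$, that is, with $\tau(x)\in\V_{1_x}$ for all $x\in M$.
\end{definition}

For sections $X,Y,Z\in\Gamma(\V)$ we write $X*Y=Z$ if, for every composable pair $(g,h)$ in $\G$, the arrows $X(g)$ and $Y(h)$ are composable and
\[
X(g)\,Y(h)=Z(gh).
\]
This is a partially defined operation, since $Z$ is determined by $X$ and $Y$ when it exists. A map of groupoids which preserves products is a functor, so $V$ is multiplicative if and only if $V*V=V$.

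\begin{lemma}\label{lem:star}
The triples $(X,Y,Z)$ with $X*Y=Z$ form a Lie subalgebra of $\Gamma(\V)^3$.
\end{lemma}

\begin{proof}
The equation $X*Y=Z$ says that some section $S$ of $\V^{(2)}$ is related to $X\times Y$ by the inclusion $\V^{(2)}\to\V\times\V$, and to $Z$ by $\tilde m$. This condition is linear. If $S'$ is such a section for $(X',Y',Z')$, then by (L1) and (L2) the section $[S,S']$ is related to $[X,X']\times[Y,Y']$ and to $[Z,Z']$.
\end{proof}

\subsection{Morphisms as sections}

Given a morphism $\tau:V\Rightarrow V'$, let $\bar\tau\in\Gamma(\V)$ be the diagonal of its naturality square:
\[
\bar\tau(g):=\tau(t(g))\,V(g)=V'(g)\,\tau(s(g)).
\]

\begin{proposition}\label{prop:morphisms}
The map $\tau\mapsto\bar\tau$ is a bijection from the morphisms $V\Rightarrow V'$ to the sections $X$ with $V'*X=X$ and $X*V=X$. Its inverse is $X\mapsto X\circ1$. It sends $\mathrm{id}_V$ to $V$, and $\sigma\circ\tau$ to $\bar\sigma*\bar\tau$.
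\end{proposition}

\begin{proof}
The first expression for $\bar\tau$ gives $\bar\tau*V=\bar\tau$, the second gives $V'*\bar\tau=\bar\tau$, and either gives $\bar\tau\circ1=\tau$. Conversely, the two equations for $X$ imply
\[
X(1_{t(g)})\,V(g)=X(g)=V'(g)\,X(1_{s(g)}),
\]
so $\tau=X\circ1$ is a morphism $V\Rightarrow V'$ with $\bar\tau=X$. The claim about $\mathrm{id}_V$ is clear. Finally, if $\sigma:V'\Rightarrow V''$ and $s(g)=t(h)=x$, then
\[
\bar\sigma(g)\,\bar\tau(h)=V''(g)\,\sigma(x)\,\tau(x)\,V(h)=V''(g)\,\overline{\sigma\circ\tau}(h)=\overline{\sigma\circ\tau}(gh).\qedhere
\]
\end{proof}

\subsection{Lie 2-algebra structure}

We identify a morphism $\tau:V\Rightarrow V'$ with the triple $(V',\bar\tau,V)\in\Gamma(\V)^3$.

\begin{theorem}\label{thm:lie2}
The category $\Sec(\G,\V)$ is a strict Lie 2-algebra, with the bracket of $\Gamma(\V)$ on objects and the componentwise bracket of $\Gamma(\V)^3$ on morphisms.
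\end{theorem}

\begin{proof}
The objects are the solutions of $V*V=V$. By Proposition \ref{prop:morphisms}, the morphisms are the solutions $(V',X,V)$ of
\[
V'*V'=V',\qquad V'*X=X,\qquad X*V=X,\qquad V*V=V.
\]
By Lemma \ref{lem:star} each of these equations defines a Lie subalgebra. The source and target maps are projections and the unit map is the diagonal, so they are Lie algebra morphisms. Composition is given by
\[
(V'',X,V')\circ(V',Y,V)=(V'',X*Y,V),
\]
and is a Lie algebra morphism by Lemma \ref{lem:star} again.
\end{proof}

The next result shows that this is the Lie 2-algebra constructed in \cite{OW}.

\begin{theorem}\label{thm:crossed}
The crossed module of $\Sec(\G,\V)$ is
\[
\Gamma(C)\xrightarrow{\ \delta\ }\Gamma_{mult}(\V)\xrightarrow{\ D\ }\mathrm{Der}(\Gamma(C)),
\]
where $\delta(c)=c^r-c^l$ and $D_V(c)=[V,c^r]\circ1$. In particular, $\Sec(\G,\V)$ is isomorphic to the Lie 2-algebra $\Gamma(C)\rtimes\Gamma_{mult}(\V)\rr\Gamma_{mult}(\V)$ in which $(c,V)$ is an arrow from $V$ to $V+\delta(c)$.
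\end{theorem}

\begin{proof}
A morphism whose source is the zero section takes values in $\ker(\tilde s)$, so it is a section $c$ of $C$, and $\bar c=c^r$. By naturality its target is
\[
g\mapsto c(t(g))\,0_g\,c(s(g))^{-1}.
\]
Conversely, for any $c\in\Gamma(C)$ this formula defines a multiplicative section, since it is a conjugate of the functor $g\mapsto0_g$. So the kernel of the source map is $\Gamma(C)$. By \eqref{eq:linear}, the value at $g$ of the target of $c$ is
\[
\big(c^r(g)+0_g\big)\big(0_{1_{s(g)}}+c(s(g))^{-1}\big)=c^r(g)+0_g\,c(s(g))^{-1}=c^r(g)-c^l(g).
\]
Thus $c$ corresponds to the triple $(\delta(c),c^r,0)$, while $\mathrm{id}_V$ corresponds to $(V,V,V)$. The middle components of their brackets are $[c_1^r,c_2^r]$ and $[V,c^r]$. Restricting to the units, we obtain the bracket of $\Gamma(C)$ and the action $D$. The last assertion follows from Section \ref{subsec:lie2}.
\end{proof}

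\section{Morita invariance}\label{sec:morita}

\subsection{Restriction to an open set}

Let $\V\rr E$ be an $\la$-groupoid over $\G\rr M$, and let $U\subseteq M$ be open. Then $\G_U:=s^{-1}(U)\cap t^{-1}(U)$ is an open subgroupoid of $\G$, and $\V_U:=\V|_{\G_U}$ is an $\la$-groupoid over it. Since brackets are local, restricting sections defines a morphism of Lie 2-algebras.

\begin{theorem}\label{thm:restriction}
If $U$ meets every orbit of $\G$, then the restriction morphism $\Sec(\G,\V)\to\Sec(\G_U,\V_U)$ is an equivalence of Lie 2-algebras.
\end{theorem}

\begin{proof}
Let $P=s^{-1}(U)$, an open subset of $\G$. By hypothesis the submersion $t:P\to M$ is surjective, so there is an open cover $\{M_i\}$ of $M$ with smooth sections $p_i:M_i\to P$ of $t$. The elements of $P$ with the same target as $p\in P$ are the products $pk$ with $k\in\G_U$.

\medskip
\noindent\emph{Restriction is fully faithful.} Let $W,W'\in\Gamma_{mult}(\V)$, and let $\tau$ be a morphism between their restrictions. By naturality, a morphism $\tau':W\Rightarrow W'$ extending $\tau$ must satisfy
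\begin{equation}\label{eq:extend}
\tau'(t(p))=W'(p)\,\tau(s(p))\,W(p)^{-1},\qquad p\in P,
\end{equation}
so there is at most one. The right hand side lies in $\V_{1_{t(p)}}$. It does not change when $p$ is replaced by $pk$ with $k\in\G_U$, because $\tau$ is natural. Hence \eqref{eq:extend} defines a map $\tau'$ on $M$. Taking $p=p_i(x)$ shows that $\tau'$ is smooth, and taking $p=1_x$ with $x\in U$ shows that it extends $\tau$. Replacing $p$ by $gp$ gives $\tau'(t(g))=W'(g)\,\tau'(s(g))\,W(g)^{-1}$ for every $g\in\G$, so $\tau'$ is natural.

\medskip
\noindent\emph{Restriction is essentially surjective.} Let $V\in\Gamma_{mult}(\V_U)$ cover $e\in\Gamma(E|_U)$. We first construct a section $X$ of $\V|_P$ such that
\begin{equation}\label{eq:equivariant}
\tilde s(X(p))=e(s(p)),\qquad X(pk)=X(p)\,V(k)
\end{equation}
for all composable $p\in P$ and $k\in\G_U$. Since $\tilde s$ is fibrewise surjective, there are smooth maps $\xi_i:M_i\to\V$ with $\xi_i(x)\in\V_{p_i(x)}$ and $\tilde s(\xi_i(x))=e(s(p_i(x)))$. As $V$ is multiplicative, the section
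\[
X_i(p):=\xi_i(x)\,V\big(p_i(x)^{-1}p\big),\qquad x=t(p),
\]
satisfies \eqref{eq:equivariant} on $P\cap t^{-1}(M_i)$. Choose a partition of unity $\{\chi_i\}$ on $M$ subordinate to $\{M_i\}$, and set $X=\sum_i(\chi_i\circ t)X_i$. The weights are the same at $p$ and at $pk$, and they sum to $1$. So $X$ satisfies \eqref{eq:equivariant}, by the linearity of $\tilde s$ and by \eqref{eq:linear} with all $w_i$ equal to $V(k)$.

Now for $g\in\G$ choose $p\in P$ with $t(p)=s(g)$, and put
\[
W(g):=X(gp)\,X(p)^{-1}\in\V_g.
\]
By \eqref{eq:equivariant} this product is defined and does not depend on $p$. Taking $p=p_i(s(g))$ shows that $W$ is smooth. It is multiplicative, since for composable $g,h,p$ we have
\[
W(g)\,W(h)=X(ghp)\,X(hp)^{-1}\,X(hp)\,X(p)^{-1}=W(gh).
\]
Finally, for $k\in\G_U$ the definition of $W$ and \eqref{eq:equivariant} give
\[
W(k)\,X(1_{s(k)})=X(k)=X(1_{t(k)})\,V(k).
\]
Thus $x\mapsto X(1_x)$ is an isomorphism from $V$ to the restriction of $W$.
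\end{proof}

\subsection{\texorpdfstring{$\la$}{LA}-Morita maps and the linking groupoid}

Let $\V\rr E$ and $\W\rr F$ be $\la$-groupoids over $\G\rr M$ and $\HH\rr N$. A \textbf{morphism} between them is a functor $\Phi:\V\to\W$ such that both $\Phi$ and its object map $\Phi_0:E\to F$ are Lie algebroid morphisms.

\begin{definition}[\cite{OW}]
A morphism $\Phi$ is an \textbf{$\la$-Morita map} if it is a weak equivalence of Lie groupoids, that is:
\begin{itemize}
\item[(M1)] the map $(w,a)\mapsto\tilde t(w)$, from $\W\times_FE=\{(w,a):\tilde s(w)=\Phi_0(a)\}$ to $F$, is a surjective submersion;
\item[(M2)] the map $v\mapsto(\tilde t(v),\Phi(v),\tilde s(v))$ is a diffeomorphism from $\V$ onto $E\times_F\W\times_FE$.
\end{itemize}
Two $\la$-groupoids are \textbf{Morita equivalent} if both receive an $\la$-Morita map from a common third one.
\end{definition}

\begin{proposition}\label{prop:linking}
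An $\la$-Morita map $\Phi:\V\to\W$ determines an $\la$-groupoid $\LL$ over a Lie groupoid $\K\rr M\sqcup N$, with isomorphisms of $\la$-groupoids $\LL_M\cong\V$ and $\LL_N\cong\W$. Each of $M$ and $N$ meets every orbit of $\K$.
\end{proposition}

\begin{proof}
Consider the Lie algebroid $B=E\sqcup F$ over $Q=M\sqcup N$, and the morphism $\pi:B\to F$ which equals $\Phi_0$ on $E$ and the identity on $F$. Let $\LL\rr B$ be the pullback groupoid
\[
\LL=B\times_F\W\times_FB=\{(b,w,a):\pi(b)=\tilde t(w),\ \tilde s(w)=\pi(a)\}.
\]
Here $(b,w,a)$ is an arrow from $a$ to $b$, and $(b',w',b)(b,w,a)=(b',w'w,a)$. Define the groupoid $\K=Q\times_N\HH\times_NQ$ in the same way from the base maps.

Since $\tilde s$ is a submersion, (L2) shows that $\W\times_FB\cong(\W\times_FE)\sqcup\W$ is a Lie algebroid. The morphism $\tilde t\circ\mathrm{pr}_1:\W\times_FB\to F$ is a submersion, by (M1) on the first summand and because $\tilde t$ is a submersion on the second. By (L2) again, $\LL=B\times_F(\W\times_FB)$ is a Lie algebroid over $\K$. The structure maps of $\LL$ are built from projections, $\pi$ and the structure maps of $\W$. By the universal property in (L2) they are therefore Lie algebroid morphisms, and they cover the structure maps of $\K$. The target map of $\LL$ is a base change of $\tilde t\circ\mathrm{pr}_1$, hence a submersion. So is its base map, the target map of $\K$, and by inversion so are both source maps. Thus $\LL$ is an $\la$-groupoid over $\K$.

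The projection $\LL_N=F\times_F\W\times_FF\to\W$ is an isomorphism. The map in (M2) is a morphism of $\la$-groupoids $\V\to\LL_M$ and a diffeomorphism, hence an isomorphism by (L1).

Finally, every $a\in E$ is joined to $\Phi_0(a)\in F$ by the arrow $(\Phi_0(a),\tilde1_{\Phi_0(a)},a)$ of $\LL$, and by the surjectivity in (M1) every element of $F$ is joined to an element of $E$. Projecting these arrows to $\K$ proves the last assertion.
\end{proof}

We call $\LL$ the \textbf{linking groupoid} of $\Phi$.

\begin{theorem}\label{thm:morita}
An $\la$-Morita map $\Phi:\V\to\W$ determines equivalences of Lie 2-algebras
\begin{equation}\label{eq:span}
\Sec(\G,\V)\longleftarrow\Sec(\K,\LL)\longrightarrow\Sec(\HH,\W).
\end{equation}
Consequently, the Lie 2-algebras of multiplicative sections of Morita equivalent $\la$-groupoids, or equivalently their crossed modules, are isomorphic in the derived category.
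\end{theorem}

\begin{proof}
By Proposition \ref{prop:linking}, we may apply Theorem \ref{thm:restriction} to $\LL$ with $U=M$ and with $U=N$. This gives \eqref{eq:span}. For the second statement, apply the first to each of the two maps in a Morita equivalence.
\end{proof}

\subsection{Consequences}

Write $H^0(\V)=\ker(\delta)$ and $H^1(\V)=\mathrm{coker}(\delta)$. In the next statement a crossed module is regarded as a differential graded Lie algebra in degrees $-1$ and $0$.

\begin{corollary}\label{cor:cohomology}
Every $\la$-Morita map $\V\to\W$ determines Lie algebra isomorphisms $H^j(\V)\cong H^j(\W)$ for $j=0,1$. Between the crossed modules of Morita equivalent $\la$-groupoids there is an $L_\infty$ quasi-isomorphism.
\end{corollary}

\begin{proof}
The maps in \eqref{eq:span} are quasi-isomorphisms, and no choices enter their definition. This proves the first statement. The second follows, as in \cite{OW}, because a quasi-isomorphism of differential graded Lie algebras over $\mathbb R$ admits an $L_\infty$ quasi-isomorphism in the opposite direction \cite[Theorem 4.6]{Kontsevich}.
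\end{proof}

\begin{remark}
Let $\Phi$ cover $\phi:\G\to\HH$, and let $V,W$ be multiplicative sections covering $e,f$, with $\Phi\circ V=W\circ\phi$. Put $b=e\sqcup f\in\Gamma(B)$. Then $(y,h,x)\mapsto(b(y),W(h),b(x))$ is a multiplicative section of $\LL$ which restricts to $V$ and to $W$. So our isomorphism on $H^1$ sends $[V]$ to $[W]$. It therefore agrees with the one defined in \cite{OW} by projecting sections, for $\Phi$ surjective on objects.
\end{remark}

\begin{example}[$\vb$-groupoids]
A $\vb$-groupoid is the same as an $\la$-groupoid with zero brackets and anchors, and the $\la$-Morita maps between these are the $\vb$-Morita maps of \cite{dHO}. Hence Theorems \ref{thm:crossed} and \ref{thm:morita} also give the linear results of \cite{OW}: the multiplicative sections of a $\vb$-groupoid form the 2-vector space associated to the complex $\delta:\Gamma(C)\to\Gamma_{mult}(\V)$, and the cohomology of this complex is Morita invariant.
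\end{example}

\begin{example}[Vector fields]
The tangent functor preserves surjective submersions and transverse fibre products, so it takes weak equivalences of Lie groupoids to $\la$-Morita maps. Taking $\V=T\G$, we recover the result of \cite{BEL,OW} that the multiplicative vector fields on $\G$ form a Lie 2-algebra which, up to isomorphism in the derived category, depends only on the differentiable stack $[M/\G]$.
\end{example}

\end{document}
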